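\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Selflessness for Almost Periodic Actions]{A Short Proof of Selflessness for Crossed Products by Almost Periodic Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

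\begin{abstract}
Ohshima showed that a simple, monotracial reduced crossed product is selfless if the action is almost periodic and the acting group has a topologically free extreme boundary. We give a short proof of this theorem. The required free semicircular element is obtained from one explicit finite sum in the crossed product, and the proof consists of a pigeonhole argument and a single norm estimate.
\end{abstract}

\maketitle

\section{Introduction}

Selflessness was introduced by Robert \cite{Rob25} as a way to derive regularity properties of $C^*$-algebras from free probability. In the tracial case it yields strict comparison and stable rank one, and this is how Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell \cite{AGKP25} obtained strict comparison for $C_r^*(\bF_2)$.

A state-preserving inclusion $(B,\tau)\subset(D,\psi)$ is called \emph{existential} if the diagonal map from $B$ to some ultrapower $B^{\cU}$ extends to a state-preserving embedding of $(D,\psi)$ into $(B^{\cU},\tau^{\cU})$. For $B\neq\bC$, one calls $(B,\tau)$ \emph{selfless} if its inclusion as the first factor of the reduced free product $(B,\tau)*(B,\tau)$ is existential. The second factor may be replaced by any $C^*$-probability space other than $\bC$ \cite[Theorem~2.6]{Rob25}.

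Ozawa \cite{Ozw25} established selflessness of $C_r^*(\Gamma)$ for infinite countable groups with a topologically free extreme boundary, and also for groups with his property PHP. Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert \cite[Section~9]{GJEPR26} carried the PHP argument over to approximately inner actions. Our subject is the following theorem. In it, \emph{almost periodic} means that $\alpha(\Gamma)$ has compact closure in $\Aut(A)$ for the point-norm topology.

\begin{thm}[Ohshima {\cite[Theorem~1.2]{Ohs26}}]\label{thm:intro}
Let $\alpha\colon\Gamma\acts A$ be an almost periodic action of an infinite countable discrete group on a unital, separable $C^*$-algebra. Assume that $\Gamma$ has a topologically free extreme boundary, that $A$ is $\Gamma$-simple, and that $A$ has exactly one $\Gamma$-invariant tracial state $\phi$. Then $(A\rtimes_{\alpha,r}\Gamma,\phi\circ E)$ is selfless.
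\end{thm}

The proof in \cite{Ohs26} has two stages. The first shows that $A\rtimes_r\Gamma\subset A\rtimes_r(\Gamma*\bF_2)$ is existential. It uses axial sequences, Ozawa's tree-graded space, and extreme boundaries of acylindrically hyperbolic groups. The second uses Dixmier averaging to find a free semicircular element in an ultrapower of the larger algebra. It requires computations in an amalgamated free product with $A\otimes\mathcal O_\infty$, and an embedding of an infinite semicircular system into $C_r^*(\bF_2)$.

Several related results are available. Klisse and Pagliero \cite{KP26} deduce a relative selflessness statement, of the kind needed in the first stage, from a general criterion based on Hasegawa's work on amalgamated free products. Bell \cite[Theorem~5.1]{Bel26} treats actions of PHP groups for which a single unitary $w$ makes $E(w^*bw)$ nearly scalar on a given finite set of elements $b$. Toyota \cite{Toy26} constructs such unitaries for ergodic almost periodic actions whose image has connected closure. For further selfless crossed products, see \cite{AKP26}.

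The proof given here works directly in the regular representation of $A\rtimes_r\Gamma$. It involves no larger group, no tree, no amalgamated free product, and no iterated ultrapower. Nor does it need a single averaging unitary.

The following ideas are borrowed. The Toeplitz criterion for selflessness is Ozawa's. So is the method of verifying it by cutting group unitaries with ping-pong projections, which has its roots in \cite{Pow75,HP93}. The use of Dixmier averaging, and of group elements acting almost trivially on $A$, comes from \cite{Ohs26}. Our contribution is the operator \eqref{eq:T}, which does the work of both stages at once.

\vspace{\baselineskip}

\noindent\textbf{Outline of the proof.}

Put $B=A\rtimes_r\Gamma$ and $\tau=\phi\circ E$. By Ozawa's criterion, we need an operator $T$ with $T+T^*\in B$ and $T^*bT\approx\tau(b)$ for finitely many given $b\in B$. Take unitaries $u_1,\dots,u_m$ with $m^{-1}\sum_i u_i^*bu_i\approx\tau(b)$. The pigeonhole principle provides ping-pong elements $t_{ik}=t_{ki}^{-1}$ of $\Gamma$ which act almost trivially on $A$. Let $P_{ik}$ be the projection associated with the attracting set of $t_{ik}$. Then $T=m^{-1}\sum_{i\neq k}u_iP_{ik}\lambda_{t_{ik}}u_k^*$ satisfies
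\[
T+T^*=\frac1m\sum_{i\neq k}u_i\lambda_{t_{ik}}u_k^*,
\qquad
T^*bT\approx\frac1m\sum_k u_k\,E\Bigl(\frac1m\sum_i u_i^*bu_i\Bigr)u_k^*\approx\tau(b).
\]

\vspace{\baselineskip}

\noindent\textbf{Notation.}

\begin{itemize}
\item States of $C^*$-probability spaces other than ultrapowers are GNS-faithful, and free products are reduced. Compact spaces are nonempty and Hausdorff.
\item Given $\alpha\colon\Gamma\acts A$, we fix a faithful unital representation $A\subset\bB(\cH_0)$. We let $A\rtimes_r\Gamma$ act on $\cH=\cH_0\otimes\ell^2(\Gamma)$ by
\[
a(\zeta\otimes\delta_h)=\alpha_h^{-1}(a)\zeta\otimes\delta_h,
\qquad
\lambda_g(\zeta\otimes\delta_h)=\zeta\otimes\delta_{gh}.
\]
\item A finite sum $y=\sum_{g\in F}a_g\lambda_g$ is said to be \emph{supported in $F$}. Such sums form the dense subalgebra $A\rtimes_{\mathrm{alg}}\Gamma$. The faithful conditional expectation $y\mapsto a_e$ from $A\rtimes_r\Gamma$ onto $A$ is denoted by $E$.
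\item For $m\geq2$, we write $I_m=\{(i,k):1\leq i,k\leq m,\ i\neq k\}$.
\end{itemize}

\section{Preliminaries}

\subsection{Extreme boundaries}

\begin{defn}
A minimal compact $\Gamma$-space $X$ is an \emph{extreme boundary} if, whenever $U,V\subset X$ are open and nonempty, some $g\in\Gamma$ maps $X\setminus U$ into $V$. It is \emph{topologically free} if the fixed point set of each $g\neq e$ has empty interior.
\end{defn}

When $\Gamma$ is countable, Baire's theorem shows that a topologically free compact $\Gamma$-space has a point with trivial stabilizer.

\subsection{Dixmier averaging}

The next fact is standard; see \cite[Theorem~1.8 and Section~4]{BKKO17}, which applies because $\Gamma$ is $C^*$-simple \cite{Gla74,KK17}. The appendix contains a short direct proof.

\begin{prop}\label{prop:simple}
Under the hypotheses of Theorem~\ref{thm:intro}, $A\rtimes_r\Gamma$ is simple and $\phi\circ E$ is its only tracial state.
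\end{prop}

Let $B$ be a unital simple $C^*$-algebra with a unique tracial state $\tau$. The Haagerup--Zsid\'o theorem \cite{HZ84} says that $\tau(b)1$ is a norm limit of convex combinations of unitary conjugates of $b$, for each $b\in B$. Apply this successively to the elements of a finite set $\cG\subset B$, using rational weights and allowing repetitions. For any $\varepsilon>0$ this gives unitaries $u_1,\dots,u_m\in B$ with
\begin{equation}\label{eq:dix}
\Bigl\|\frac1m\sum_{i=1}^m u_i^*bu_i-\tau(b)1\Bigr\|<\varepsilon
\qquad(b\in\cG).
\end{equation}
By repeating the list, we can make $m$ as large as we like.

\subsection{Ozawa's criterion}

Let $(\cT,\omega)$ be the Toeplitz algebra with its vacuum state, let $S$ be its generating isometry, and put $\cC_1=C^*(1,S+S^*)$. Thus $(\cC_1,\omega)$ is $C([-2,2])$ with the semicircle law. For a unital $C^*$-algebra $B\neq\bC$ with a faithful tracial state $\tau$, we use two classical facts.
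\begin{enumerate}
\item[(a)] The free product $(B,\tau)*(\cT,\omega)$ is the universal $C^*$-algebra generated by a unital copy of $B$ and an element $S$ with $S^*bS=\tau(b)1$ for all $b\in B$ \cite[Section~4.6]{BO08}. Its subalgebra $C^*(B,S+S^*)$ is $(B,\tau)*(\cC_1,\omega)$ \cite{BD01}.
\item[(b)] The algebra $(B,\tau)*(\cC_1,\omega)$ is simple and has a unique tracial state \cite[Theorem~2]{Dyk99}.
\end{enumerate}

The following is a tracial form of \cite[Theorem~13]{Ozw25}. The use of (b) to make trace preservation automatic is taken from \cite{Rob26}.

\begin{lem}\label{lem:criterion}
Let $(B,\tau)$ be as above, with $B\subset\bB(\cH)$ unitally, and let $B_0\subset B$ be a dense unital $*$-subalgebra. Suppose that for every finite set $\cG$ of contractions in $B_0$ and every $\varepsilon>0$ there is $T\in\bB(\cH)$ with
\[
T+T^*\in B,\qquad \|T^*bT-\tau(b)1\|\leq\varepsilon\quad(b\in\cG).
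\]
Then $(B,\tau)$ is selfless.
\end{lem}

\begin{proof}
Choose such an operator for each pair $(\cG,\varepsilon)$ with $1\in\cG$ and $\varepsilon\leq1$. These operators form a net bounded by $\sqrt2$. Along a cofinal ultrafilter $\cU$, the net defines $\widetilde T\in\bB(\cH)^{\cU}$ with $\widetilde T+\widetilde T^*\in B^{\cU}$ and $\widetilde T^*b\widetilde T=\tau(b)1$ for $b\in B_0$, hence for all $b\in B$.

By (a), the diagonal embedding of $B$ extends to a $*$-homomorphism sending $S$ to $\widetilde T$. This restricts to a unital $*$-homomorphism $(B,\tau)*(\cC_1,\omega)\to B^{\cU}$, which is injective and trace-preserving by (b). So $(B,\tau)\subset(B,\tau)*(\cC_1,\omega)$ is existential, and \cite[Theorem~2.6]{Rob25} applies.
\end{proof}

\section{Main Result}

Throughout this section, $\Gamma$ is an infinite countable discrete group with a topologically free extreme boundary $X$, and $\alpha\colon\Gamma\acts A$ is an almost periodic action on a unital $C^*$-algebra. We write $B=A\rtimes_r\Gamma\subset\bB(\cH)$ and $B_0=A\rtimes_{\mathrm{alg}}\Gamma$. We first produce the ping-pong elements.

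\begin{lem}\label{lem:pingpong}
Let $m\geq2$ and $\varepsilon>0$. Let $F\subset\Gamma$ and $\cA\subset A$ be finite sets with $e\in F$. Then there are elements $t_{ik}\in\Gamma$ and projections $P_{ik}\in\bB(\cH)$ commuting with $A$, indexed by $(i,k)\in I_m$, such that:
\begin{enumerate}
\item $t_{ki}=t_{ik}^{-1}$ and $P_{ik}\lambda_{t_{ik}}=\lambda_{t_{ik}}(1-P_{ki})$;
\item for every $y\in B_0$ supported in $F$, one has $P_{ik}yP_{ik}=E(y)P_{ik}$, and $P_{ik}yP_{jl}=0$ if $(i,k)\neq(j,l)$;
\item $\|\alpha_{t_{ik}}(a)-a\|\leq\varepsilon$ for all $a\in\cA$.
\end{enumerate}
In particular, the projections $P_{ik}$ are mutually orthogonal.
\end{lem}

\begin{proof}
By almost periodicity, the orbit of each $a\in\cA$ is totally bounded. Hence we can partition $\Gamma$ into finitely many classes, say $r$, so that
\[
\|\alpha_g^{-1}(a)-\alpha_h^{-1}(a)\|\leq\varepsilon\qquad(a\in\cA)
\]
whenever $g$ and $h$ lie in the same class. Put $N=rm^2$.

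Fix $x\in X$ with trivial stabilizer. As $\Gamma$ is infinite, there are $\gamma_1,\dots,\gamma_N\in\Gamma$ with $F\gamma_1,\dots,F\gamma_N$ pairwise disjoint. The points $g\gamma_nx$ $(g\in F,\ n\leq N)$ are distinct. So there are open sets $U_n\ni\gamma_nx$ for which the sets $gU_n$ $(g\in F,\ n\leq N)$ are pairwise disjoint. Choose $g_n\in\Gamma$ with $g_n(X\setminus U_n)\subset U_n$. This inclusion is equivalent to $g_n^{-1}(X\setminus U_n)\subset U_n$.

Some class contains $g_n$ for at least $m^2$ values of $n$. Relabel $m(m-1)$ of these values by the elements of $I_m$, and set
\[
t_{ik}=g_{ik}g_{ki}^{-1}.
\]
Then $t_{ki}=t_{ik}^{-1}$. Condition (3) holds because $\|\alpha_{t_{ik}}(a)-a\|=\|\alpha_{g_{ki}}^{-1}(a)-\alpha_{g_{ik}}^{-1}(a)\|$. Moreover,
\[
t_{ik}(X\setminus U_{ki})\subset g_{ik}U_{ki}\subset g_{ik}(X\setminus U_{ik})\subset U_{ik}.
\]
For $i<k$, put $V_{ik}=U_{ik}$ and $V_{ki}=t_{ki}(X\setminus U_{ik})$. Then for all $(i,k)\in I_m$,
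\begin{equation}\label{eq:sets}
V_{ik}\subset U_{ik},\qquad t_{ik}(X\setminus V_{ki})=V_{ik}.
\end{equation}

For $V\subset X$, let $P(V)$ be the projection onto $\cH_0\otimes\ell^2(\{h\in\Gamma:hx\in V\})$. It commutes with $A$, and $\lambda_gP(V)\lambda_g^*=P(gV)$. Set $P_{ik}=P(V_{ik})$. Then \eqref{eq:sets} gives (1). For $a\in A$ and $g\in F$, we have
\[
P_{ik}\,a\lambda_g\,P_{jl}=a\,P(V_{ik}\cap gV_{jl})\,\lambda_g .
\]
This vanishes unless $g=e$ and $(i,k)=(j,l)$, which gives (2).
\end{proof}

\begin{prop}\label{prop:T}
Suppose that $B$ is simple and has a unique tracial state $\tau$. For every finite set $\cG$ of contractions in $B_0$ and every $\varepsilon>0$, there is $T\in\bB(\cH)$ with
\[
T+T^*\in B,\qquad\|T^*bT-\tau(b)1\|\leq5\varepsilon\quad(b\in\cG).
\]
\end{prop}

\begin{proof}
Take unitaries as in \eqref{eq:dix}, with $m\geq\max\{2,1/\varepsilon\}$. Approximating them, we get contractions $v_1,\dots,v_m\in B_0$ such that
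\begin{equation}\label{eq:v}
\Bigl\|\frac1m\sum_{i=1}^m v_i^*bv_i-\tau(b)1\Bigr\|<\varepsilon\quad(b\in\cG),
\qquad
\|v_kv_k^*-1\|<\varepsilon\quad(k\leq m).
\end{equation}
Let $F\ni e$ be a finite set in which all the elements $v_i^*bv_j$ $(b\in\cG,\ i,j\leq m)$ are supported. Let $\cA=\{E(v_i^*bv_i):b\in\cG,\ i\leq m\}$. Apply Lemma~\ref{lem:pingpong} to these data, and define
\begin{equation}\label{eq:T}
T=\frac1m\sum_{(i,k)\in I_m}v_i\,P_{ik}\lambda_{t_{ik}}\,v_k^*.
\end{equation}

Taking adjoints and interchanging $i$ and $k$, we find $T^*=m^{-1}\sum v_i\lambda_{t_{ik}}P_{ki}v_k^*$. So (1) gives
\[
T+T^*=\frac1m\sum_{(i,k)\in I_m}v_i\lambda_{t_{ik}}v_k^*\in B.
\]

Now fix $b\in\cG$ and consider the contractions $a_i=E(v_i^*bv_i)$. By (2), only the diagonal terms survive in the expansion of $T^*bT$. Using (1), we obtain
\[
T^*bT=\frac1{m^2}\sum_{(i,k)\in I_m}v_k\lambda_{t_{ik}}^*a_iP_{ik}\lambda_{t_{ik}}v_k^*
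=\frac1m\sum_{k=1}^m v_kc_kv_k^*,
\]
where
\[
c_k=\frac1m\sum_{i:\,i\neq k}\alpha_{t_{ki}}(a_i)(1-P_{ki}).
\]
By (3), $c_k$ lies within $\varepsilon$ of
\[
\frac1m\sum_{i:\,i\neq k}a_i(1-P_{ki})
=E\Bigl(\frac1m\sum_{i=1}^m v_i^*bv_i\Bigr)
-\frac1m\Bigl(a_k+\sum_{i:\,i\neq k}a_iP_{ki}\Bigr).
\]
The first term on the right is within $\varepsilon$ of $\tau(b)1$, by \eqref{eq:v}. The second has norm at most $2/m\leq2\varepsilon$, because the $P_{ki}$ are mutually orthogonal and commute with $A$. Therefore $\|c_k-\tau(b)1\|\leq4\varepsilon$. By \eqref{eq:v} again, $\|v_kc_kv_k^*-\tau(b)1\|\leq5\varepsilon$ for every $k$. Averaging over $k$ finishes the proof.
\end{proof}

\begin{rem}
Almost periodicity enters only through (3). The $k$-th column of the array \eqref{eq:T} performs the Dixmier average inside $E$, and (3) prevents the automorphisms $\alpha_{t_{ki}}$ from disturbing it. The factors $v_k^*$ on the right are there to make $T+T^*$ lie in $B$. They cost nothing, since they conjugate an operator that is already nearly scalar.
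\end{rem}

We can now prove Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
If $A$ is $\Gamma$-simple and $\phi$ is its only $\Gamma$-invariant tracial state, then $(A\rtimes_{\alpha,r}\Gamma,\phi\circ E)$ is selfless.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:simple}, $B$ is simple with unique tracial state $\tau=\phi\circ E$. In particular $\tau$ is faithful, and $B\neq\bC$ since $\Gamma$ is nontrivial. Proposition~\ref{prop:T} verifies the hypothesis of Lemma~\ref{lem:criterion}.
\end{proof}

\section{Examples}

The following family illustrates the theorem; compare \cite[Section~4]{Ohs26}. Let $\Gamma$ be as in Section~3, let $\Gamma\to K$ be a homomorphism with dense range into a compact metrizable group, and let $L\subset K$ be a closed subgroup.

\begin{examps}
\begin{enumerate}
\item The action $\Gamma\acts C(K/L)$ is almost periodic. By density, every $\Gamma$-invariant closed set or probability measure on $K/L$ is $K$-invariant. The action is thus minimal and uniquely ergodic, and $C(K/L)\rtimes_r\Gamma$ is selfless. Here $K$ may be connected, profinite, or neither.
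\item Let $K$ also act continuously on a unital, separable, simple $C^*$-algebra $D$ with a unique tracial state $\tau_D$. The ideals of $C(K/L)\otimes D$ have the form $C_0(U)\otimes D$, and its tracial states have the form $\mu\otimes\tau_D$. By (1), the diagonal action of $\Gamma$ satisfies our hypotheses. Hence $(C(K/L)\otimes D)\rtimes_r\Gamma$ is selfless.
\end{enumerate}
\end{examps}

\section{Appendix.}

We show that Proposition~\ref{prop:simple} also follows from Lemma~\ref{lem:pingpong}, whose proof did not use it. Thus Theorem~\ref{thm:intro} does not depend on the boundary theory of $C^*$-simplicity. The argument is Powers averaging \cite{Pow75}, applied to crossed products as in \cite{HS86}.

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Let $b\in B_0$ be supported in a finite set $F\ni e$, and put $y=b-E(b)$. Apply Lemma~\ref{lem:pingpong} with $\cA=\{E(b)\}$. Write $n=m(m-1)$ and $y_{ik}=\lambda_{t_{ik}}y\lambda_{t_{ik}}^*$. By (1) and (2),
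\[
(1-P_{ik})y_{ik}(1-P_{ik})=\lambda_{t_{ik}}P_{ki}yP_{ki}\lambda_{t_{ik}}^*=0,
\]
so $y_{ik}=P_{ik}y_{ik}+(1-P_{ik})y_{ik}P_{ik}$. The first summands have mutually orthogonal ranges, and so do the adjoints of the second summands. Hence $\|\sum y_{ik}\|\leq2\sqrt n\,\|y\|$, and (3) gives
\[
\Bigl\|\frac1n\sum_{(i,k)\in I_m}\lambda_{t_{ik}}b\lambda_{t_{ik}}^*-E(b)\Bigr\|\leq\frac{2\|y\|}{\sqrt n}+\varepsilon .
\]
As $m$ and $\varepsilon$ are arbitrary and $B_0$ is dense, $E(b)$ lies in the closed convex hull of $\{\lambda_gb\lambda_g^*:g\in\Gamma\}$ for every $b\in B$.

It follows that any tracial state $\tau'$ on $B$ satisfies $\tau'=\tau'\circ E$. Since $\tau'|_A$ is a $\Gamma$-invariant tracial state, $\tau'$ equals the tracial state $\phi\circ E$. It also follows that any nonzero closed ideal $J\subset B$ contains $E(J)$, which is nonzero because $E$ is faithful. So $J\cap A$ is a nonzero $\Gamma$-invariant ideal of $A$, and $1\in J$.
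\end{proof}

\end{document}
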